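\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{repthm}{Theorem \ref{thm:factors}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The existence of a fibered knot that is not lifted from an unlink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montesinos and Morton showed that every fibered link is the preimage of the braid axis under a covering $S^3\to S^3$ branched along some closed braid. We prove that the closed braid cannot always be taken to be an unlink, whatever the degree and the branching indices. The counterexamples include the $(2,1)$-cable of the trefoil and, for each $r\geq 3$, a hyperbolic link with $r$ components.
\end{abstract}

\maketitle

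\section{Introduction}

In 1982, J. Harer \cite{Harer} conjectured that every fibered link in $S^3$ can be reached from the unknot by plumbing and deplumbing Hopf bands.

In 1991, J. M. Montesinos and H. Morton \cite{MoM} approached this conjecture through branched coverings. If $\varphi:S^3\to S^3$ is branched along a closed braid with axis $A$, then $\varphi^{-1}(A)$ is a fibered link. They proved that every fibered link arises in this way from a simple covering, and that Markov moves on the closed braid lift to Hopf plumbings and deplumbings. Their work leads to the following question.

\begin{quote}
\emph{Is every fibered link the preimage of a braid axis of an unlink, under some covering $S^3\to S^3$ branched along that unlink?}
\end{quote}

\noindent
When this happens we say that the fibered link is \emph{lifted from an unlink}. Fibered links are oriented by their pages, and the pages are required to be the preimages of the disks bounded by $A$. For simple coverings, a positive answer would be a strong form of Harer's conjecture, since any closed braid representing an unlink can be made trivial by Markov moves.

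Harer's conjecture was later proved by E. Giroux and N. Goodman \cite{GG}, using contact structures instead of coverings. Their theorem does not decide the question above. More recently, B. Bode \cite{Bode} related the work of Montesinos and Morton to several notions of braided open book, and showed that fibered links of braid index at most three can be braided.

Coverings of $S^3$ along closed braids have also been studied from the contact point of view. R. Casals and J. Etnyre \cite{CE} found a universal transverse link, and J. Rodr\'iguez-Viorato \cite{RV} turned it into a knot. The method of \cite{RV} is to replace the contact covering by a covering of a disk, to use positive stabilizations freely, and to write the braid as a product of twists that lift one at a time. There it serves to construct coverings. Here we use the same passage to a covering of a disk in setting up an obstruction, and we answer the question in the negative.

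\begin{thm}\label{thm:main}
The $(2,1)$-cable of the right-handed trefoil is a fibered knot that is not lifted from an unlink. There are infinitely many such knots, and for every $r\geq3$ there is a hyperbolic fibered link with $r$ components that is not lifted from an unlink.
\end{thm}

\begin{proof}
Propositions \ref{prop:cable}, \ref{prop:sums} and \ref{prop:hyperbolic} provide these knots and links. Each of them supports the tight contact structure $\xi_{std}$ of $S^3$, and none has a monodromy that is a product of positive Dehn twists. So Theorem \ref{thm:positive} below applies.
\end{proof}

\begin{thm}\label{thm:positive}
Let $L$ be a fibered link that supports $\xi_{std}$. If $L$ is lifted from an unlink, then its monodromy is a product of positive Dehn twists.
\end{thm}

The coverings in these theorems need not be simple. That the monodromy of the cable is not positive is a theorem of K. Baker, J. Etnyre and J. Van Horn-Morris \cite{BEV}, and P. Melvin and H. Morton \cite{MeM} had earlier studied which fibered knots of genus two are Hopf plumbings. The new ingredients are Theorem \ref{thm:positive} and the hyperbolic examples. We have not found a hyperbolic \emph{knot} that is not lifted from an unlink. Our argument uses the triviality of the branch set twice, and it makes no claim about coverings along other links.

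In Section \ref{sec:contact} we recall what we need about open books and transverse braids, and we reduce Theorem \ref{thm:positive} to a fact about negative stabilizations and to the following statement.

\begin{repthm}
Let $\beta=\tau_{\alpha_1}\cdots\tau_{\alpha_e}$ be a product of positive half-twists on $k$ strands whose closure is the unlink with $k-e$ components. If $\beta$ lifts to a branched covering of the disk, then each $\tau_{\alpha_j}$ lifts to a product of positive Dehn twists.
\end{repthm}

Both facts are proved in Section \ref{sec:lifting}. In Section \ref{sec:examples} we construct the examples.

\section{From fibered links to transverse unlinks}\label{sec:contact}

\subsection{Open book coverings}

Let $P\subset D^2$ be a set of $k$ interior points, and let $\pi=\pi_1(D^2-P)$, with base point on $\partial D^2$. This group is free on the standard meridians $x_1,\dots,x_k$. A braid $\beta\in B_k$ acts on $\pi$, and the group of its closure is
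\[
\pi_1(S^3-\hat\beta)=\pi/\langle\!\langle\, w^{-1}\beta(w): w\in\pi\,\rangle\!\rangle .
\]
A covering $p:F\to D^2$ branched along $P$, with $F$ connected, is given by a transitive representation $\rho:\pi\to S_N$.

\begin{defn}
We say that $\beta$ \emph{lifts} if $\rho\circ\beta=\rho$. In this case $\tilde\beta$ denotes the lift of $\beta$ to $F$ that fixes $\partial F$ pointwise.
\end{defn}

The coverings $\varphi:M\to S^3$ branched along $\hat\beta$ correspond to those $\rho$ for which $\beta$ lifts. The preimage of the axis is the binding of an open book of $M$ with page $F$ and monodromy $\tilde\beta$. We always orient $M$ so that $\varphi$ preserves orientation.

A closed braid is a transverse link in $(S^3,\xi_{std})$. The pull-back of $\xi_{std}$ by $\varphi$ can be perturbed to a contact structure on $M$, unique up to isotopy.

\begin{thm}[{Casey \cite{Casey}; see also \cite[Section 2]{RV}}]\label{thm:casey}
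This contact structure is supported by the open book $(F,\tilde\beta)$.
\end{thm}

A transverse isotopy of $\hat\beta$ extends to a contact isotopy of $S^3$. It therefore carries the covering along, and does not change the contact manifold $M$.

\subsection{Arcs and Dehn twists}

We write $T_c$ for the positive Dehn twist along $c$. We call a mapping class \emph{positive} if it is a product of positive Dehn twists.

Properly embedded arcs with a common starting point are ordered from left to right, as in \cite{HKM}. The twist $T_c$ fixes an arc that can be made disjoint from $c$, and moves every other arc strictly to the right. Applying this to one factor after another gives the following.

\begin{lem}\label{lem:arcs}
A product of positive (respectively, negative) Dehn twists moves an arc strictly to the right (respectively, to the left), unless every factor fixes that arc.
\end{lem}

\begin{thm}[Honda, Kazez and Mati\'c \cite{HKM}]\label{thm:HKM}
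If the monodromy of an open book moves some arc strictly to the left, then the supported contact structure is overtwisted.
\end{thm}

\subsection{Braids that represent an unlink}

A \emph{positive} or \emph{negative stabilization} of $\beta\in B_k$ is the product of $\beta$ with $\sigma_k$ or with $\sigma_k^{-1}$ in $B_{k+1}$. A braid is \emph{quasipositive} if it is a product of positive half-twists along arcs. We use the following three results.

\begin{thm}[Birman and Menasco \cite{BM}; Birman and Wrinkle \cite{BW}]\label{thm:BM}
A closed braid representing the unlink with $r$ components can be reduced to the trivial braid on $r$ strands by braid isotopies, exchange moves, and destabilizations of either sign. An exchange move does not change the transverse isotopy class.
\end{thm}

\begin{thm}[Orevkov and Shevchishin \cite{OS}]\label{thm:markov}
Two closed braids are transversely isotopic if and only if they are related by braid isotopies and by positive stabilizations and destabilizations.
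\end{thm}

\begin{thm}[Orevkov \cite{Or}]\label{thm:orevkov}
A braid is quasipositive if and only if its positive stabilization is quasipositive.
\end{thm}

\subsection{Proof of Theorem \ref{thm:positive}}

Let $\varphi:S^3\to S^3$ be branched along an unlink $\hat\beta$, and let $L$ be the preimage of the axis. Composing with a reflection of the target if necessary, we may assume that $\varphi$ preserves the given orientations. Discard the components of $\hat\beta$ over which $\varphi$ does not branch. If none is left, then $L$ is the unknot and there is nothing to prove. Otherwise $\hat\beta$ is an unlink with $r\geq1$ components and $k$ strands, and every meridian acts non-trivially on the sheets. By Theorem \ref{thm:casey}, the contact covering is tight.

Reduce $\hat\beta$ to the trivial braid as in Theorem \ref{thm:BM}. Suppose that a negative destabilization occurs. All the moves before the first one are transverse isotopies, so $\hat\beta$ is transversely isotopic to a negative stabilization. Proposition \ref{prop:negative} then shows that the contact covering is overtwisted, which is a contradiction.

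Hence $\hat\beta$ is transversely isotopic to the trivial braid on $r$ strands. By Theorems \ref{thm:markov} and \ref{thm:orevkov}, $\beta$ is quasipositive, say $\beta=\tau_{\alpha_1}\cdots\tau_{\alpha_e}$. The number of strands minus the exponent sum is unchanged by positive stabilization, so $k-e=r$. By Theorem \ref{thm:factors}, every factor lifts to a positive mapping class. So the monodromy $\tilde\beta$ of $L$ is positive. \qed

\section{Half-twists that lift}\label{sec:lifting}

Throughout this section we fix a covering $p:F\to D^2$ with representation $\rho$.

\subsection{Balanced arcs}

Let $\alpha$ be an embedded arc that joins two points of $P$ and misses the others. There is a basis of $\pi$ containing meridians $y$ and $z$ around the ends of $\alpha$, such that the half-twist along $\alpha$ acts by
\begin{equation}\label{eq:twist}
\tau_\alpha(y)=yzy^{-1},\qquad \tau_\alpha(z)=y,
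\end{equation}
and fixes the other basis elements.

\begin{defn}
The arc $\alpha$ is \emph{balanced} if $\rho(y)=\rho(z)$.
\end{defn}

The next lemma is standard; for cyclic coverings see \cite{HKP}.

\begin{lem}\label{lem:balanced}
Let $\alpha$ be balanced, and let $E$ be a small disk around $\alpha$. Then $\tau_\alpha$ lifts to a positive mapping class supported in $p^{-1}(E)$. On a component $Q$ of $p^{-1}(E)$ of degree $d$, the lift is a product of $d-1$ positive Dehn twists along curves that generate $H_1(Q)$.
\end{lem}

\begin{proof}
By \eqref{eq:twist} we have $\rho\circ\tau_\alpha=\rho$. The components of $p^{-1}(E)$ correspond to the cycles of $\rho(y)$. For a cycle of length $d$, the map $Q\to E$ is the projection of the curve $w^d=u^2-t$ to a large disk of the $u$-plane. As $t$ goes around the unit circle, the branch points $\pm\sqrt t$ perform a positive half-twist. So the lift is the monodromy of the singularity $u^2-w^d$. This is the product of the positive Dehn twists along its $d-1$ vanishing cycles, which form a basis of $H_1(Q)$.
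\end{proof}

\subsection{Negative stabilizations}

The following is known in several forms; see \cite{HKP,Casey}. We include a proof that works for arbitrary branching indices.

\begin{prop}\label{prop:negative}
Let $\beta=\sigma_k^{-1}\circ\beta'\in B_{k+1}$, with $\beta'\in B_k$. Suppose that $\beta$ lifts and that $\rho(x_{k+1})\neq1$. Then $(F,\tilde\beta)$ supports an overtwisted contact structure.
\end{prop}

\begin{proof}
Since $\beta'$ fixes $x_{k+1}$, we have
\[
\rho(x_{k+1})=\rho\bigl(\sigma_k^{-1}(x_{k+1})\bigr)=\rho(x_{k+1}^{-1}x_kx_{k+1}).
\]
Thus $\rho(x_k)=\rho(x_{k+1})$, and the arc $\alpha$ of $\sigma_k$ is balanced. So $\sigma_k$ lifts, and therefore $\beta'$ lifts too.

Let $b\subset D^2$ be a properly embedded arc that cuts off the last branch point, misses the support of $\beta'$, and crosses the disk $E$ around $\alpha$ once. Since $\rho(x_{k+1})\ne1$, some component $Q$ of $p^{-1}(E)$ has degree $d\geq2$. It consists of two disks joined by $d$ bands, and the cocore of each band lies on a lift of $b$. Let $\tilde b$ be one of these lifts.

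The arc $\tilde b\cap Q$ does not separate $Q$. Hence $\tilde b$ has non-zero algebraic intersection with one of the curves of Lemma \ref{lem:balanced}. By Lemma \ref{lem:arcs}, $\tilde\sigma_k^{-1}$ moves $\tilde b$ strictly to the left. The map $\tilde\beta'$ fixes $\tilde b$, so $\tilde\beta$ moves it strictly to the left as well. Now apply Theorem \ref{thm:HKM}.
\end{proof}

\subsection{Quasipositive unlinks}

In general a product of half-twists can lift even though its factors do not. For an unlink this does not happen.

\begin{thm}\label{thm:factors}
Let $\beta=\tau_{\alpha_1}\cdots\tau_{\alpha_e}$ be a product of positive half-twists on $k$ strands whose closure is the unlink with $k-e$ components. If $\beta$ lifts to a branched covering of the disk, then each $\tau_{\alpha_j}$ lifts to a product of positive Dehn twists.
\end{thm}

\begin{proof}
Put $r=k-e$. The group $G=\pi_1(S^3-\hat\beta)$ is free of rank $r$. Let $y_j,z_j$ be the meridians associated with $\alpha_j$ as in \eqref{eq:twist}, and define
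\[
G'=\langle x_1,\dots,x_k\mid y_1=z_1,\dots,y_e=z_e\rangle .
\]
By \eqref{eq:twist}, the elements $\tau_{\alpha_j}(w)$ and $w$ have the same image in $G'$, for every $w\in\pi$ and every $j$. The same is then true of $\beta(w)$ and $w$. So $\pi\to G'$ factors through a surjection $q:G\to G'$. We claim that $q$ is injective.

The group $H_1(G')$ has rank at least $k-e=r$, and it is a quotient of $H_1(G)=\mathbb Z^r$. Hence $q$ is an isomorphism on $H_1$. The presentation complex of $G'$ has Euler characteristic $1-k+e=1-r$ and first Betti number $r$. Its second homology is free abelian, so it vanishes, and therefore $H_2(G')=0$.

By a theorem of Stallings \cite{St}, a homomorphism that is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms on the quotients by all terms of the lower central series. So $\ker q$ lies in every term of the lower central series of $G$. Free groups are residually nilpotent, and the claim follows.

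Consequently $y_j=z_j$ in $G$. Since $\beta$ lifts, $\rho$ factors through $G$. So every $\alpha_j$ is balanced, and Lemma \ref{lem:balanced} finishes the proof.
\end{proof}

\section{Tight fibered links whose monodromy is not positive}\label{sec:examples}

\subsection{The cable of the trefoil}

Let $K$ be the $(2,1)$-cable of the right-handed trefoil, where $2$ is the winding number. It is a fibered knot of genus two, with Alexander polynomial $t^4-t^2+1$. From now on, $(F,\phi)$ denotes its open book.

\begin{prop}[Baker, Etnyre and Van Horn-Morris \cite{BEV}]\label{prop:cable}
The knot $K$ supports $\xi_{std}$, and $\phi$ is not positive.
\end{prop}

\begin{proof}
For $p,q>0$, the $(p,q)$-cable of a fibered knot in $S^3$ supports the same contact structure as the knot itself \cite{Hedden,BEV}. This gives the first assertion. For the second we give a short argument by parity.

Suppose that $\phi$ is positive. By the chain relations, a positive twist along an essential separating curve of $F$, or along $\partial F$, is a product of positive twists along non-separating curves. So $\phi$ is a product of $\ell$ twists of the latter kind. The corresponding Lefschetz fibration is a Stein filling of $S^3$ \cite{LP,AO}, with Euler characteristic $\ell-3$. Every Stein filling of $S^3$ is diffeomorphic to the ball \cite{El}, so $\ell=4$.

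Now let $\phi$ act on $H_1(F;\mathbb Z/2)$. We have $Sp(4,\mathbb Z/2)\cong S_6$, and under the standard isomorphism a twist along a non-separating curve becomes a transposition. Thus $\phi$ gives an even permutation.

On the other hand, the characteristic polynomial of $\phi$ on $H_1(F;\mathbb Z)$ is the cyclotomic polynomial $t^4-t^2+1$. So $H_1(F;\mathbb Z)$ is a torsion-free module of rank one over the Dedekind domain $\mathbb Z[e^{2\pi i/12}]$. It follows that
\[
H_1(F;\mathbb Z/2)\cong(\mathbb Z/2)[t]/(t^4+t^2+1),
\]
with $\phi$ acting as $t$. In this ring $t$ has order exactly $6$. An element of order $6$ of $S_6$ has cycle type $(6)$ or $(3,2,1)$, and both are odd. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:sums}
Let $J$ be any fibered knot that supports $\xi_{std}$. Then $K\#J$ supports $\xi_{std}$, and its monodromy is not positive.
\end{prop}

\begin{proof}
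The open book of $K\#J$ is the boundary connected sum of the two open books. It supports the connected sum of the two contact structures, which is $\xi_{std}$. Its monodromy fixes the arc along which the sum is taken.

Suppose that this monodromy is a product of positive twists. By Lemma \ref{lem:arcs}, each of the curves can be made disjoint from the arc. The product of the twists on the side of $F$ is then $\phi$, contrary to Proposition \ref{prop:cable}.
\end{proof}

\subsection{Hyperbolic examples}

\begin{prop}\label{prop:hyperbolic}
For every $n\geq1$ there is a hyperbolic fibered link with $n+2$ components that supports $\xi_{std}$ and whose monodromy is not positive.
\end{prop}

The idea of making a monodromy pseudo-Anosov by stabilizing along a complicated arc is due to V. Colin and K. Honda \cite{CH}. We need a stabilization that also disappears when boundary components are capped. The proof has four steps.

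\subsubsection*{Step 1. Add holes to the page}
Choose $\phi$ to be the identity on a collar of $\partial_0=\partial F$. Remove $n$ open disks from this collar to get a surface $F_n$, with new boundary circles $\partial_1,\dots,\partial_n$. Put
\[
f=\phi\circ T_{\partial_1}\cdots T_{\partial_n}.
\]
The open book $(F_n,f)$ comes from $(F,\phi)$ by $n$ positive stabilizations along boundary-parallel arcs. So it supports $(S^3,\xi_{std})$.

\subsubsection*{Step 2. Choose an arc that $f$ moves far}
Let $d$ be the distance in the arc and curve graph of $F_n$. The vertices of this graph are the isotopy classes of essential arcs, with endpoints free to slide along the boundary, and of essential non-peripheral curves. The edges join disjoint classes. The graph is quasi-isometric to the curve graph. So it is hyperbolic \cite{MM}, and its boundary is the space of minimal filling laminations \cite{Kl}.

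The action of $\phi$ on $H_1(F)$ is not $\pm1$, so $f$ acts non-trivially on the projective measured laminations of $F_n$. The attracting laminations of pseudo-Anosov maps are dense in that space and uniquely ergodic. Hence there is a pseudo-Anosov map $\psi$, preserving each boundary circle, whose attracting lamination $\lambda$ is not preserved by $f$.

Let $\gamma_0$ be an arc with both ends on $\partial_0$ that cuts off an annulus around $\partial_1$. As $j\to\infty$, the arcs $\psi^j(\gamma_0)$ converge to the boundary point $\lambda$, and their images under $f$ converge to $f(\lambda)\neq\lambda$. So for large $j$ the arc $\gamma=\psi^j(\gamma_0)$ satisfies
\begin{equation}\label{eq:far}
d(\gamma,f(\gamma))>5 .
\end{equation}
This arc also has both ends on $\partial_0$ and cuts off an annulus around $\partial_1$.

\subsubsection*{Step 3. Stabilize along the arc and cap the holes}
Attach a $1$-handle $h$ to $F_n$ at the ends of $\gamma$, and call the resulting surface $\Sigma$. Let $c$ be the union of $\gamma$ and the core of $h$, and put $g=f\circ T_c$. The open book $(\Sigma,g)$ is a positive stabilization of $(F_n,f)$, so it supports $(S^3,\xi_{std})$. Its binding has $n+2$ components.

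The handle splits $\partial_0$ into two circles. One of them, which we call $\partial_{n+1}$, bounds a pair of pants together with $c$ and $\partial_1$. Cap $\partial_1,\dots,\partial_{n+1}$ with disks. The resulting surface is $F$ with a half-disk added along its boundary, and in it the curves $c,\partial_1,\dots,\partial_n$ bound disks. So capping takes $g$ to $\phi$.

Capping takes a positive Dehn twist to a positive Dehn twist or to the identity. By Proposition \ref{prop:cable}, $g$ is therefore not positive.

Moreover, no non-zero power of $g$ is a product of boundary twists. Otherwise the same would hold for $\phi$, and the exterior of $K$ would be Seifert fibered. This is false, since $K$ is a satellite knot.

\subsubsection*{Step 4. Rule out reducing curves}
Suppose that $g$ preserves a non-empty system $X$ of disjoint, pairwise non-isotopic, essential, non-peripheral curves. Put $Y=T_c(X)$, so that $f(Y)=X$. Let $a$ be the cocore of $h$. Since $f$ fixes $a$, the geometric intersection numbers satisfy
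\[
i(X,a)=i(Y,a)=:m .
\]

Cutting $\Sigma$ along $a$ gives back $F_n$. The circle $\partial_0$ is now made of two copies of $a$ and two intervals $I,I'\subset\partial\Sigma$. After sliding its endpoints along $\partial\Sigma$, each of the arcs $T_c^{\pm1}(a)$ becomes an arc $\gamma_\pm$ disjoint from $a$. It has one end in $I$ and the other in $I'$, and it is isotopic to $\gamma$ in $F_n$. We have
\[
i(X,\gamma_-)=i(T_c(X),a)=m,\qquad i(Y,\gamma_+)=i(T_c(X),T_c(a))=m .
\]

Put $X$ in minimal position with respect to both $a$ and $\gamma_-$, and let $X'$ be the result of cutting it along $a$. It consists of $m$ arcs and possibly some closed curves, and it meets $\gamma_-$ in $m$ points. We claim that some component $x$ of $X'$ is a vertex of the arc and curve graph of $F_n$ and meets $\gamma_-$ at most once.

First, every inessential arc of $X'$ meets $\gamma_-$. Indeed, such an arc cuts off a disk. By minimal position, this disk contains $I$ or $I'$, and so it contains an end of the essential arc $\gamma_-$. There are now three cases.
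\begin{enumerate}
\item $X'$ has $m'>0$ essential arcs. Together they meet $\gamma_-$ at most $m'$ times, so one of them will do.
\item $X'$ has no essential arc, but it has a closed curve that is non-peripheral in $F_n$. The inessential arcs account for all $m$ intersection points, so this curve misses $\gamma_-$.
\item Neither of the above holds. Then $X$ can be isotoped into the pair of pants formed by $h$ and a collar of $\partial_0$. So $X$ is the curve parallel to $\partial_0$, and $m=0$. The arc $\gamma_-$ then misses both $X$ and $a$, which makes it inessential in $F_n$. This case cannot occur.
\end{enumerate}
The claim is proved. In the same way, the system $Y'$ obtained by cutting $Y$ along $a$ has a component $y$ that is a vertex of the graph and meets $\gamma_+$ at most once.

Two arcs, or an arc and a curve, that meet at most once cannot fill a surface of genus two. Hence $d(x,\gamma)\le2$ and $d(y,\gamma)\le2$. Also $f(Y')$ is isotopic to $X'$, so $d(x,f(y))\le1$. Therefore
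\[
d(\gamma,f(\gamma))\le d(\gamma,x)+d(x,f(y))+d(f(y),f(\gamma))\le5,
\]
contrary to \eqref{eq:far}.

\subsubsection*{Conclusion}
By Steps 3 and 4, $g$ is neither periodic nor reducible, so it is pseudo-Anosov. By Thurston's theorem \cite{Th}, the binding of $(\Sigma,g)$ is a hyperbolic link. This proves Proposition \ref{prop:hyperbolic}, and with it Theorem \ref{thm:main}. \qed

\begin{rem}
A fibered link is lifted from an unlink if and only if its mirror image is. The monodromy of each of our examples is non-trivial and, by Theorem \ref{thm:HKM}, moves no arc to the left. So the mirror images support overtwisted contact structures, and they are counterexamples as well.
\end{rem}

\end{document}
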